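# Lattice Decoding on the Gaussian Channel: Dispersion, Third-Order Rates and Error Probability Prefactors

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper studies the finite-length cost of lattice decoding on the power-constrained Gaussian channel. A lattice decoder scales the received vector and outputs the nearest point of an infinite lattice. Such decoders are shown to attain the channel dispersion at every signal-to-noise ratio (SNR), including with Voronoi codes. They nevertheless lose a factor of order $\sqrt n$ in the number of messages: the best third-order term is $O(1)$ rather than $\frac12\log n$. At fixed rates above the critical rate, the best prefactor of the error probability is of order $n^{-1/2}$ rather than $n^{-(1+\rho)/2}$. For dithered schemes, these results are proved at every SNR. Above explicit thresholds, they are proved for every lattice, shift, shaping rule and scaling coefficient. The main tool is an anti-concentration inequality for the norm of a discrete Gaussian vector on an arbitrary lattice coset.

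## I. Introduction

Lattice decoding ignores the boundary of the codebook. It is therefore a mismatched rule, since most of the points that it considers are never transmitted. Erez and Zamir [1] showed that it nevertheless achieves the capacity of the Gaussian channel when the received vector is suitably scaled.

To our knowledge, it has remained open whether lattice decoding attains the channel dispersion at a finite SNR, and whether the best lattice loses anything to the best unrestricted code as the block length grows. In this paper, we answer the first question and determine the exact order of the loss. The converse is the main difficulty, since it must cover lattices that are specially adapted to the power constraint.

### A. System Setup

The channel output is $Y=x+Z$, where $Z\sim N(0,I_n)$. Every codeword lies in the ball
$$\mathcal B=\{x\in\mathbb R^n:\|x\|^2\le nP\}.$$

A *lattice scheme* consists of a full-rank lattice $\Lambda$, a shift $t$, a codebook of $M$ distinct points of $(\Lambda+t)\cap\mathcal B$, a coefficient $\alpha>0$ and an offset $b\in\mathbb R^n$. All of these may depend on $n$. The decoder outputs the point $\hat X$ of $\Lambda+t$ nearest to $\alpha Y+b$, and an error occurs if $\hat X\ne x$. Ties have probability zero. Error probabilities are averaged over equiprobable messages.

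In a *dithered scheme*, the shift is a random vector $T$, uniform on $\mathbb R^n/\Lambda$ and known at both terminals. The codebook may be any subset of $(\Lambda+T)\cap\mathcal B$ with at most $M$ points, and messages without a codeword count as errors. The parameters $(\Lambda,\alpha,b)$ do not depend on $T$, and the error probability is also averaged over $T$.

We write $M_{\rm lat}(n,\epsilon)$, $M_{\rm dith}(n,\epsilon)$ and $M^*(n,\epsilon)$ for the largest number of messages at error probability $\epsilon$ with lattice schemes, dithered schemes and unrestricted codes, respectively. The smallest error probabilities with $M$ messages are $\epsilon_{\rm lat}(n,M)$, $\epsilon_{\rm dith}(n,M)$ and $\epsilon^*(n,M)$.

### B. Notation

Logarithms are natural, and $\mathsf Q$ is the standard Gaussian tail function. The capacity and dispersion are
$$C=\tfrac12\log(1+P),\qquad V=\frac{P(P+2)}{2(1+P)^2}.$$
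The open Voronoi cell of $\Lambda$ is $\mathcal V$, its volume is $\det\Lambda$, and the dual lattice is $\Lambda^*$. We set $d(x)=nP-\|x\|^2$. The symbols $K$ and $c$ denote positive constants that do not depend on $n$ and may change from line to line. Throughout, $n$ is sufficiently large.

### C. Overview of Existing Results

For unrestricted codes, Polyanskiy *et al.* [2] and Tan and Tomamichel [3] proved that
$$\log M^*(n,\epsilon)=nC-\sqrt{nV}\,\mathsf Q^{-1}(\epsilon)+\tfrac12\log n+O(1).\tag{1}$$
For rates $R$ between the critical rate $R_{\rm cr}$ and $C$, Shannon [4] showed that
$$\epsilon^*(n,\lceil e^{nR}\rceil)=\Theta\big(n^{-(1+\rho)/2}e^{-nE}\big),\tag{2}$$
where $E$ is the sphere-packing exponent and $\rho\in(0,1)$ is the magnitude of its slope.

Lattice codes achieve $C$ with nearest-codeword decoding [5], and $\frac12\log P$ with unscaled lattice decoding [6]. Scaled lattice decoding achieves $C$ with a dither [1], and without one at sufficiently high SNR [7], [8]. It also achieves the random-coding exponent [9], [10].

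Finer results are known in related settings. Ingber *et al.* [11] showed that lattices are optimal up to the third-order term when there is no power constraint. Jiang and Liu [12] studied the dispersion of the modulo-lattice channel. Campello *et al.* [13] gave a lattice Gaussian scheme whose second-order behavior approaches the optimum as the SNR grows.

### D. Contributions

Our results are as follows.

1. In Section II, we bound the error probability of two lattice ensembles, using the averaging method of [6], [11].
2. In Section III, we give a converse bound that depends on how the decoded norm $\|\hat X\|^2$ concentrates. We then control this concentration for arbitrary lattices.
3. In Section IV, we show that (1) holds for lattice decoding *with the term $\frac12\log n$ removed*. Achievability and the dithered converse hold for all $P>0$. The converse for all lattice schemes holds for $P>35$.
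4. In Section V, we show that the prefactor in (2) becomes $n^{-1/2}$. Achievability and the dithered converse hold for all $R\in(R_{\rm cr},C)$. The converse for all lattice schemes holds when $e^{2R}\ge150$, which covers this whole interval when $P\ge300$.

We also show that lattice codebooks attain (1) and (2) under nearest-codeword decoding. Thus, the loss is due to the decoder.

## II. Random-Coding Bounds and Ensembles

### A. Preliminary Definitions and Results

Fix $\rho\in[0,1)$, and let $a$ be the unique root in $(0,1)$ of
$$P(1-a)=a(1+\rho-\rho a).$$
Define
$$\sigma^2=a(1+\rho),\quad \beta=\frac{1+\rho}{1+\rho-\rho a},\quad R=\frac12\log\frac P{\sigma^2},\quad E=\frac{\rho a-\log\beta}{2}.\tag{3}$$
The choice $\rho=0$ gives $a=\sigma^2=P/(1+P)$, $R=C$ and $E=0$. As $\rho\to1$, $e^{2R}$ tends to $e^{2R_{\rm cr}}=\frac12+\frac P4+\frac12\sqrt{1+P^2/4}$. Hence, every rate in $(R_{\rm cr},C)$ arises from some $\rho\in(0,1)$. The pair $(R,E)$ parametrizes the sphere-packing curve, as will also follow from Section V.

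Substitution gives
$$\frac1{1-a}=\beta e^{2R},\qquad \beta a^2+\beta^2(1-a)^2P=\sigma^2,\tag{4}$$
and
$$\frac P{1+P}\le\sigma^2<2,\qquad (1-a)\beta^2<1,\qquad R-E=-\tfrac12\log(1-a)-\tfrac12\rho a>0.\tag{5}$$
For the first two inequalities in (5), use $\sigma^2\ge a$, $\sigma^2=\beta P(1-a)\ge P(1-a)$ and $1/\beta>1-a/2$. The second inequality also shows that $R>0$.

We use two facts about $G\sim N(\mu,vI_n)$.

- **(G1)** The density of $\|G\|^2$ is at most $K/(v\sqrt n)$. Indeed, a rotation writes $\|G\|^2$ as $v\chi^2_{n-1}$ plus an independent variable.
- **(G2)** The mean and variance of $\|G\|^2$ are $nv+\|\mu\|^2$ and $2nv^2+4v\|\mu\|^2$. Another rotation makes it an i.i.d. sum. For fixed $v$ and $\|\mu\|^2=O(n)$, the Berry–Esseen theorem therefore approximates its distribution function uniformly to within $K/\sqrt n$.

The effective noise associated with $x\in\mathcal B$ is
$$W_x=aY-x=aZ-(1-a)x.$$
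Let $\tau=\rho/(2\sigma^2)$. Tilting the law of $W_x$ by $e^{\tau\|W_x\|^2}$ gives $N(-\beta(1-a)x,\beta a^2I_n)$. By (4), the tilted mean of $\|W_x\|^2$ is
$$m_x=n\sigma^2-\beta^2(1-a)^2d(x).$$
Since $\mathbb E[e^{\tau\|W_x\|^2}]=\beta^{n/2}e^{\tau\beta(1-a)^2\|x\|^2}$, we have
$$\log\mathbb E\big[e^{\tau(\|W_x\|^2-m_x)}\big]=-nE+\tau\beta(\beta-1)(1-a)^2d(x)\ge-nE.\tag{6}$$

Let $W$ denote $W_x$ for a point with $d(x)=0$, and define
$$p(L)=\mathbb E\Big[\min\Big\{1,L\Big(\frac{\|W\|^2}{nP}\Big)^{n/2}\Big\}\Big].$$
A noncentral chi-square variable is stochastically increasing in its noncentrality. Replacing $W$ by $W_x$ for any $x\in\mathcal B$ therefore cannot increase this expectation. Finally, the inequality $\log z\le z-1$ gives
$$p(e^{nR-s})\le\mathbb E[\min\{1,e^{J-s}\}],\qquad J=\frac{\|W\|^2-n\sigma^2}{2\sigma^2}.\tag{7}$$

### B. Cost-Constrained Lattice Ensemble

We select codewords from a random lattice coset, subject to their energy lying in an interval of fixed length. This is a lattice form of cost-constrained random coding [14].

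**Theorem 1.** *Both $\epsilon_{\rm lat}(n,M)$ and $\epsilon_{\rm dith}(n,M)$ are at most*
$$(1+2/n)\,p(KM)+n^2/M.\tag{8}$$
*Moreover, some codebook of $M$ points of a lattice coset in $\mathcal B$ has error probability at most*
$$(1+2/n)\,p(KM/\sqrt n)+n^2/M+2e^{-nC}\tag{9}$$
*under nearest-codeword decoding.*

*Proof:* See Appendix A. ∎

### C. Voronoi Ensemble

Let $\Lambda_c\subset\Lambda$ have index $M$. A Voronoi code takes one point from each coset of $\Lambda_c$ in $\Lambda+t$, chosen in the Voronoi cell of $\Lambda_c$. As in [1], its decoder reports $\hat X$ modulo $\Lambda_c$.

**Theorem 2.** *Let $\Lambda_c$ have covering radius $\sqrt{nP}$ and covering density $\eta=\operatorname{vol}(\mathcal B)/\det\Lambda_c$. For every prime $M\ge2n\sqrt{nP}$, there is a Voronoi code with coarse lattice $\Lambda_c$ and $M$ codewords, all in $\mathcal B$, whose error probability is at most*
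$$p(2\eta M)+2\eta M(nP)^{-n/2}.\tag{10}$$

*Proof:* See Appendix B. ∎

## III. Converse Bounds

### A. A Weighted Converse

Let $\mathbb Q$ be the law under which $Y\sim N(0,(1-a)^{-1}I_n)$, independently of any dither. The decoder coefficient $\alpha$ is arbitrary and need not equal $a$. Define
$$\kappa=\frac{(1-a)(1-(1-a)\beta^2)}{4a}>0,\qquad \Omega=\mathbb E_{\mathbb Q}\big[e^{-\kappa d(\hat X)}\mathbf 1\{\hat X\in\mathcal B\}\big].$$
The following is a weighted version of the Verdú–Han bound [15].

**Proposition 1.** *Every scheme with $M$ messages and error probability $\epsilon$ satisfies, for all $s\in\mathbb R$,*
$$\epsilon+\frac{\Omega}{M}e^{n(R-E)-s}\ge\inf_{x\in\mathcal B}\mathbb P\big[\|W_x\|^2-m_x\ge2a(s-\kappa d(x))\big].\tag{11}$$

*Proof:* Let $\mathbb P_x$ be the output law given $x$. Completing the square gives
$$\begin{aligned}\log\frac{d\mathbb P_x}{d\mathbb Q}(Y)&=-\frac n2\log(1-a)-\frac{\|W_x\|^2}{2a}+\frac{(1-a)\|x\|^2}{2a}\\&=n(R-E)-\frac{\|W_x\|^2-m_x}{2a}-2\kappa d(x).\end{aligned}$$
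On the event in (11), this is at most $n(R-E)-s-\kappa d(x)$. The probability of that event is therefore at most
$$\mathbb P_x[\hat X\ne x]+e^{n(R-E)-s-\kappa d(x)}\,\mathbb Q[\hat X=x].$$
Average over the messages and the dither. A message without a codeword contributes an error probability of one, so it causes no difficulty. ∎

The trivial bound $\Omega\le1$ leads to the converse parts of (1) and (2). For lattice decoding, we will prove that
$$\mathbb Q\big[\|\hat X\|^2\in I\big]\le K/\sqrt n\quad\text{for every interval $I$ of length one}.\tag{12}$$
Summing a geometric series then gives $\Omega=O(n^{-1/2})$.

### B. Dithered Schemes

**Proposition 2.** *Fix $\epsilon<1$. Any sequence of dithered schemes with error probability at most $\epsilon$ and $\log M\ge nR-o(n)$ satisfies (12).*

*Proof:* Decoding succeeds when $\alpha Z+b-(1-\alpha)x\in\mathcal V$. If $\alpha<1$, summing over the entire coset and averaging over $T$ gives
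$$M(1-\epsilon)\le\frac1{\det\Lambda}\int_{\mathbb R^n}\mathbb P[\alpha Z+b-(1-\alpha)x\in\mathcal V]\,dx=(1-\alpha)^{-n}.$$
Thus, $\alpha\ge1-e^{-R/2}$ for large $n$.

Under $\mathbb Q$, the vector $U=\alpha Y+b-\hat X$ is uniform on $\mathcal V$ given $Y$, and is hence independent of $Y$. Given $U$, the vector $\hat X$ is Gaussian with covariance $\alpha^2(1-a)^{-1}I_n$. Now (G1) gives (12). ∎

### C. Norms of Discrete Gaussian Vectors

Without a dither, the norms of the lattice points could conceivably cluster on one sphere. This subsection provides the inequality used to exclude that possibility.

Write $D(\Lambda+t,z,u)$ for the distribution on $\Lambda+t$ with probabilities proportional to $e^{-\|x-z\|^2/(2u)}$. Define
$$\vartheta(u)=\sum_{v\in\Lambda}e^{-\|v\|^2/(2u)},\qquad \vartheta^*(u)=\sum_{k\in2\pi\Lambda^*}e^{-u\|k\|^2/2}.$$
Poisson summation gives
$$\vartheta(u)=\frac{(2\pi u)^{n/2}}{\det\Lambda}\,\vartheta^*(u),\qquad \sum_{v\in\Lambda}e^{-\|v-z\|^2/(2u)}\le\vartheta(u).\tag{13}$$
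In particular, $\vartheta(u)$ is increasing and $u^{-n/2}\vartheta(u)$ is decreasing. For $X_0\sim D(\Lambda,0,u)$, Poisson summation also gives
$$F_u(\xi)\triangleq\mathbb E[\cos\langle\xi,X_0\rangle]=\frac1{\vartheta^*(u)}\sum_{k\in2\pi\Lambda^*}e^{-u\|k-\xi\|^2/2}.\tag{14}$$

The next lemma is a lattice version of the correlation inequality of Messager, Miracle-Solé and Pfister [16]. The same duplication of variables is used by Regev and Stephens-Davidowitz [17].

**Lemma 1.** *If $X\sim D(\Lambda+t,z,u)$, then $|\mathbb E[e^{i\langle\xi,X\rangle}]|\le F_u(\xi)$ for every $\xi$.*

*Proof:* By translation, assume that $t=0$. Choose $\psi$ so that the left-hand side equals $\mathbb E[\cos(\langle\xi,X\rangle-\psi)]$. Take $X_0\sim D(\Lambda,0,u)$ independent of $X$, and put $A_\pm=X\pm X_0$.

The pair $(A_+,A_-)$ ranges over all pairs in $\Lambda^2$ that are congruent modulo $2\Lambda$, and
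$$\|X-z\|^2+\|X_0\|^2=\tfrac12\big(\|A_+-z\|^2+\|A_--z\|^2\big).$$
Hence, $A_+$ and $A_-$ are i.i.d. given their common class. We have
$$\cos\langle\xi,X_0\rangle-\cos(\langle\xi,X\rangle-\psi)=2\sin\frac{\langle\xi,A_+\rangle-\psi}2\,\sin\frac{\langle\xi,A_-\rangle-\psi}2.$$
The conditional expectation of the right-hand side is twice a square, which proves the lemma. ∎

**Theorem 3.** *Let $X\sim D(\Lambda+t,z,2u)$, with $\Lambda$, $t$, $z$ and $u$ arbitrary. For every $\omega\in\mathbb R$,*
$$\big|\mathbb E[e^{i\omega\|X\|^2}]\big|\le r^{n/4}\,\frac{\vartheta(u/r)}{\vartheta(u)},\qquad r=1+16u^2\omega^2.\tag{15}$$

*Proof:* We use Weyl differencing. Let $X'$ be an independent copy of $X$, and set $A=(X+X')/2$ and $B=(X-X')/2$. Then
$$\|X\|^2-\|X'\|^2=4\langle A,B\rangle,\qquad \|X-z\|^2+\|X'-z\|^2=2\|A-z\|^2+2\|B\|^2.$$
Condition on the coset $\Lambda+h$ containing $B$, where $2h\in\Lambda$. The vectors $A$ and $B$ are then independent, with laws $D(\Lambda+t-h,z,u)$ and $D(\Lambda+h,0,u)$.

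Take an independent $X_0\sim D(\Lambda,0,u)$. Applying Lemma 1 conditionally, first to $B$ and then to $A$, gives
$$\begin{aligned}\big|\mathbb E[e^{i\omega\|X\|^2}]\big|^2=\mathbb E[e^{4i\omega\langle A,B\rangle}]&\le\mathbb E[F_u(4\omega A)]\\&=\mathbb E[\cos(4\omega\langle A,X_0\rangle)]\le\mathbb E[F_u(4\omega X_0)].\end{aligned}$$
By (14), the last expectation equals
$$\frac1{\vartheta(u)\vartheta^*(u)}\sum_{k\in2\pi\Lambda^*}\sum_{v\in\Lambda}\exp\Big(-\frac{\|v\|^2}{2u}-\frac u2\|k-4\omega v\|^2\Big).$$
We complete the square in $v$:
$$\frac{\|v\|^2}u+u\|k-4\omega v\|^2=\frac ru\Big\|v-\frac{4u^2\omega}rk\Big\|^2+\frac ur\|k\|^2.$$
The inequality in (13) bounds the double sum by $\vartheta(u/r)\vartheta^*(u/r)$. The identity in (13) then gives
$$\mathbb E[F_u(4\omega X_0)]\le r^{n/2}\Big(\frac{\vartheta(u/r)}{\vartheta(u)}\Big)^2,$$
and (15) follows. ∎

The right-hand side of (15) depends on neither the shift nor the center. It decays when $\vartheta$ grows faster than $u^{n/4}$.

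### D. Arbitrary Lattices and Shifts

We now show that reliable decoding at a high rate forces such growth at a suitable scale.

**Theorem 4.** *Fix $\epsilon<1$. Suppose that either $\rho=0$ and $P>35$, or $e^{2R}\ge150$. Any sequence of lattice schemes with error probability at most $\epsilon$ and $\log M\ge nR-o(n)$ satisfies (12).*

*Proof:* We proceed in four steps.

*1) The coefficient satisfies $\alpha>5/6$.* Suppose otherwise, and let $\gamma=1/(6(1-\alpha))\le1$. The cell $\mathcal V$ is convex and contains the origin. Successful decoding of $x$ therefore implies, almost surely, that
$$\gamma(\alpha Z+b)-x/6\in\mathcal V.$$
No two points of $\mathcal V$ differ by a nonzero lattice vector. For a given $Z$, this condition thus holds for at most one codeword in each class modulo $6\Lambda$. It follows that $M(1-\epsilon)\le6^n$, which contradicts $e^{2R}>36$ for large $n$.

*2) Bounds on $\vartheta$ at two scales.* Set
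$$u_0=25/36,\qquad u_1=u_0e^{2R}/2.$$
Some codeword is decoded correctly with probability at least $1-\epsilon$. Anderson's inequality [18] states that shifting a centered Gaussian vector cannot increase the probability of a symmetric convex set. Hence, $\mathbb P[\alpha Z\in\mathcal V]\ge1-\epsilon$. As in [19], the tiling property and the symmetry of $\mathcal V$ give
$$1=\sum_{v\in\Lambda}e^{-\|v\|^2/(2\alpha^2)}\,\mathbb E\big[\cosh(\langle v,Z\rangle/\alpha)\mathbf 1\{\alpha Z\in\mathcal V\}\big]\ge(1-\epsilon)\vartheta(\alpha^2).$$
By Step 1,
$$\vartheta(u_0)\le(1-\epsilon)^{-1}.\tag{16}$$

The codewords lie in $\mathcal B$, so (13) gives $\vartheta(P)\ge Me^{-n/2}$. By (5), we have $P\ge e^{2R}-1>35$ and $u_1\le\frac{25}{72}(1+P)\le P$. The monotonicity of $u^{-n/2}\vartheta(u)$ therefore yields
$$\vartheta(u_1)\ge(u_1/P)^{n/2}Me^{-n/2}.\tag{17}$$

*3) Choice of scale.* Define $g(u)=\frac1n\log\vartheta(u)-0.255\log u$. From (16), (17) and $Pe^{-2R}=\sigma^2$,
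$$g(u_1)-g(u_0)\ge\frac12\log\frac{u_0}{\sigma^2}-\frac12+0.245\log\frac{e^{2R}}2-o(1).$$
In the first case of the theorem, $\sigma^2\le1$ and $e^{2R}>36$, so the right-hand side is at least $0.0258-o(1)$. In the second case, $\sigma^2<2$ and $e^{2R}\ge150$, so it is at least $0.0288-o(1)$.

For $u\in[u_0,1.1u_0]$, the monotonicity of $u^{-n/2}\vartheta(u)$ gives
$$g(u)-g(u_0)\le0.245\log1.1<0.024.$$
A maximizer $u$ of $g$ on $[u_0,u_1]$ must therefore exceed $1.1u_0$. For this $u$,
$$\vartheta(u/r)\le r^{-0.255n}\vartheta(u),\qquad1\le r\le1.1.$$
Let $\omega_0=1/(4u\sqrt{10})<1$. By Theorem 3, every $X\sim D(\Lambda+t,z,2u)$ satisfies
$$\big|\mathbb E[e^{i\omega\|X\|^2}]\big|\le(1+16u^2\omega^2)^{-n/200},\qquad|\omega|\le\omega_0.$$
Esseen's inequality [20, Ch. III] bounds the probability of any interval of length $1/\omega_0$ by an absolute constant times the average modulus of the characteristic function on $[-\omega_0,\omega_0]$. Thus, for every unit interval $I$ and every center $z$,
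$$\mathbb P[\|X\|^2\in I]\le K\int_{-1}^1(1+y^2/10)^{-n/200}\,dy\le K/\sqrt n.\tag{18}$$

*4) Reduction to discrete Gaussians.* Under $\mathbb Q$, the coordinates of $G=\alpha Y+b$ are independent with variance
$$\frac{\alpha^2}{1-a}=\alpha^2\beta e^{2R}\ge2u_1\ge2u.$$
We may therefore write $G=G_0+G_1$, where $G_1\sim N(0,2uI_n)$ is independent of $G_0$.

Put $U=G-\hat X\in\mathcal V$. Given $G_0$, the joint density of $(\hat X,U)$ at $(x,w)\in(\Lambda+t)\times\mathcal V$ is proportional to $e^{-\|x+w-G_0\|^2/(4u)}$. Hence, given $(G_0,U)$,
$$\hat X\sim D(\Lambda+t,G_0-U,2u).$$
Averaging (18) proves (12). ∎

## IV. Second- and Third-Order Coding Rates

In this section, $\rho=0$ and $\epsilon\in(0,1)$ is fixed. We write
$$N_n(\epsilon)=nC-\sqrt{nV}\,\mathsf Q^{-1}(\epsilon).$$

**Theorem 5.** *For every $P>0$,*
$$\log M_{\rm dith}(n,\epsilon)=N_n(\epsilon)+O(1),\qquad \log M_{\rm lat}(n,\epsilon)\ge N_n(\epsilon)-O(1).$$
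*If $P>35$, then*
$$\log M_{\rm lat}(n,\epsilon)=N_n(\epsilon)+O(1).$$
*Furthermore, for every $P>0$, Voronoi codes with lattice decoding achieve $\log M\ge N_n(\epsilon)-O(\log n)$. Lattice codebooks with nearest-codeword decoding achieve (1).*

*Proof:* We begin with achievability. The variable $J$ in (7) has mean zero and variance $nV$. By (G1) and (G2),
$$p(e^{nC-s})\le\mathbb P[J>s]+\mathbb E[e^{J-s}\mathbf 1\{J\le s\}]\le\mathsf Q\Big(\frac s{\sqrt{nV}}\Big)+\frac K{\sqrt n}.$$
Taking $s=\sqrt{nV}\,\mathsf Q^{-1}(\epsilon)+s_0$, with $s_0$ a sufficiently large constant, makes this at most $\epsilon-1/\sqrt n$.

The claims for lattice and dithered schemes now follow from (8), and the claim for nearest-codeword decoding follows from (9). For Voronoi codes, use (10) with a lattice covering of density $\eta\le Kn^2$, which exists by [21]. Bertrand's postulate supplies a prime $M$ within a factor of two of $e^{nC-s}/(2\eta)$.

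For the converse, we may assume that $\log M\ge nC-O(\sqrt n)$. Proposition 2 or Theorem 4 then gives $\Omega\le K/\sqrt n$. The variable $(\|W_x\|^2-m_x)/(2a)$ has mean zero and variance
$$v_x=nV-(1-a)^2d(x)\ge na^2/2.$$
For $s=O(\sqrt n)$ and large $n$, we claim that, uniformly in $x\in\mathcal B$,
$$\frac{s-\kappa d(x)}{\sqrt{v_x}}\le\frac s{\sqrt{nV}}.$$
For $s\le0$, this follows from $v_x\le nV$. For $s>0$, it follows from
$$s\sqrt{\frac{v_x}{nV}}\ge s-\frac{s(1-a)^2}{nV}\,d(x)\ge s-\kappa d(x).$$
By (G2), the right-hand side of (11) is therefore at least $\mathsf Q(s/\sqrt{nV})-K/\sqrt n$. Choose $s$ so that this equals $\epsilon+1/\sqrt n$. Then $s=\sqrt{nV}\,\mathsf Q^{-1}(\epsilon)+O(1)$, and (11) gives
$$M\le\sqrt n\,\Omega\,e^{nC-s}\le Ke^{N_n(\epsilon)}.\qquad∎$$

Comparing with (1), we obtain $M^*(n,\epsilon)/M_{\rm lat}(n,\epsilon)=\Theta(\sqrt n)$ for $P>35$.

## V. Error Probability Prefactors

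We now fix $\rho\in(0,1)$, take $(R,E)$ from (3), and set $M=\lceil e^{nR}\rceil$.

**Theorem 6.** *For every $P>0$,*
$$\epsilon_{\rm dith}(n,M)=\Theta(n^{-1/2}e^{-nE}),\qquad \epsilon_{\rm lat}(n,M)=O(n^{-1/2}e^{-nE}).$$
*If $e^{2R}\ge150$, and in particular if $P\ge300$, then*
$$\epsilon_{\rm lat}(n,M)=\Theta(n^{-1/2}e^{-nE}).$$
*For every $P>0$, lattice codebooks with nearest-codeword decoding achieve (2).*

*Proof:* We evaluate the truncated expectation in (7) by exponential tilting, as in the saddlepoint analysis of [14]. Write $\widetilde{\mathbb E}$ and $\widetilde{\mathbb P}$ for the tilted law in Section II-A. Applying (6) with $d(x)=0$, and then (G1), gives
$$p(e^{nR-s})\le e^{-nE-\rho s}\,\widetilde{\mathbb E}\big[\min\{e^{-\rho(J-s)},e^{(1-\rho)(J-s)}\}\big]\le\frac K{\sqrt n}\,e^{-nE-\rho s}.$$
We use this with $s=O(1)$ in (8), and with $s=\frac12\log n+O(1)$ in (9). The additive terms in those bounds are negligible because $C\ge R>E$. This proves the upper bounds.

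For the converse, let $0\le s\le\sqrt n$. By (G2), there is a constant $\ell$ such that, uniformly in $s$ and $x\in\mathcal B$,
$$\widetilde{\mathbb P}\big[2as\le\|W_x\|^2-m_x\le2as+\ell\big]\ge c/\sqrt n.$$
This event is contained in the event in (11). Undoing the tilt, and using (6) and $2a\tau=\rho/(1+\rho)$, shows that the error probability $\epsilon$ satisfies
$$\epsilon\ge e^{-nE}\Big(\frac c{\sqrt n}\,e^{-\rho s/(1+\rho)}-\Omega e^{-s}\Big),\tag{19}$$
where $c$ does not depend on $s$.

We may assume that $\epsilon\le\frac12$. Proposition 2 or Theorem 4 then gives $\Omega\le K/\sqrt n$, and a sufficiently large constant $s$ in (19) proves the lower bounds. Finally, $P\ge300$ implies $e^{2R}=P/\sigma^2>150$. ∎

For unrestricted codes, using $\Omega\le1$ and $s=\frac{1+\rho}2\log n+O(1)$ in (19) recovers the lower bound in (2). Thus, $E$ is the optimal exponent, and lattice decoding increases the error probability by a factor of order $n^{\rho/2}$ in the cases covered by the converse.

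## VI. Discussion and Conclusion

We have shown that lattice decoding attains the Gaussian dispersion, and have determined the order of its remaining loss. Under the auxiliary output law, a lattice decoder spreads $\|\hat X\|^2$ over a range of order at least $\sqrt n$. Only an interval of constant length below $nP$ contributes substantially to the converse bound. A nearest-codeword decoder can assign all outputs to this interval, which accounts for its advantage.

Two cases are not settled here. Below the thresholds in Theorem 4, our converse covers dithered schemes, but does not exclude a better lattice with a specially chosen shift. In addition, the converses concern recovery of the transmitted lattice point. For Voronoi codes decoded modulo $\Lambda_c$, we have determined the dispersion, but not the coefficient of $\log n$.

## Appendix

### A. Proof of Theorem 1

Let $\mathcal S=\{x:0\le d(x)\le1\}$, so that
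$$\operatorname{vol}(\mathcal S)\ge(1-e^{-1/(2P)})\operatorname{vol}(\mathcal B).$$
Draw $\Lambda$ from the Haar probability measure on lattices of determinant $\Delta=\operatorname{vol}(\mathcal S)/(2M)$, and draw $T$ uniformly modulo $\Lambda$. For nonnegative measurable functions $f$ and $h$,
$$\mathbb E\sum_{x\in\Lambda+T}f(x,\Lambda)=\frac1\Delta\int\mathbb E[f(x,\Lambda)]\,dx,\qquad \mathbb E\sum_{v\in\Lambda\setminus\{0\}}h(v)=\frac1\Delta\int h(v)\,dv.\tag{20}$$
The first identity follows by averaging over $T$. The second is Siegel's mean value theorem [22].

Let $N=|(\Lambda+T)\cap\mathcal S|$. By (20), $\mathbb E[N]=2M$ and $\mathbb E[N(N-1)]=(2M)^2$. Chebyshev's inequality gives
$$\mathbb P[N<2M(1-1/n)]\le n^2/(2M).$$

Set $\alpha=a$ and $b=0$, and let $e(x,\Lambda)$ be the error probability when $x$ is sent. An error requires a nonzero lattice vector within distance $\|W_x\|$ of $W_x$. Conditioning on $W_x$ and applying the truncated union bound and (20) gives, for $x\in\mathcal S$,
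$$\mathbb E[e(x,\Lambda)]\le\mathbb E\Big[\min\Big\{1,\frac{\operatorname{vol}(\mathcal B)}\Delta\Big(\frac{\|W_x\|^2}{nP}\Big)^{n/2}\Big\}\Big]\le p(KM).\tag{21}$$

When $N\ge2M(1-1/n)$, keep the $M$ points of $(\Lambda+T)\cap\mathcal S$ with the smallest error probabilities. Their average error probability is at most
$$\frac1{2M(1-1/n)}\sum_{x\in(\Lambda+T)\cap\mathcal S}e(x,\Lambda).$$
Otherwise, bound the error probability by one. By (20) and (21), the expectation of the resulting bound is at most (8). Fixing a suitable $\Lambda$ gives a dithered scheme. If (8) is less than one, fixing a suitable pair $(\Lambda,T)$ gives a lattice scheme with exactly $M$ codewords.

For (9), decode to the codeword nearest to $aY$. Competitors must now also lie in $\mathcal S$. The volume in (21) is therefore multiplied by the probability that $aY+U\in\mathcal S$, where $U$ is uniform on the ball of radius $\|W_x\|$.

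The cosine of the angle between $U$ and $Y$ is independent of $\|U\|$ and has density at most $\sqrt{n/(2\pi)}$. Also, $\mathbb E[1/\|U\|]=n/((n-1)\|W_x\|)$. The probability in question is thus at most
$$\frac{\sqrt n}{a\|Y\|\,\|W_x\|}.$$
By bounding the Gaussian densities by their maxima, we can choose $c>0$ so that both norms exceed $c\sqrt n$ except with probability at most $e^{-nC}$. Hence, (21) improves to $p(KM/\sqrt n)+e^{-nC}$. The same selection of codewords gives (9), and nearest-codeword decoding of $Y$ itself, being maximum likelihood, can only do better.

### B. Proof of Theorem 2

Choose $g$ uniformly among the nonzero elements of $\Lambda_c/M\Lambda_c$, and set
$$\Lambda=\Lambda_c+\mathbb Z\,g/M.$$
Let $T$ be independent and uniform modulo $\Lambda_c$. The codeword for message $j$ is $T+jg/M$, reduced into the Voronoi cell of $\Lambda_c$. It lies in $\mathcal B$ and is independent of $g$.

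Set $\alpha=a$ and $b=0$, and condition on the codeword and the noise. Write $w=\|W_x\|$. An error requires a point of $\Lambda\setminus\Lambda_c$ within distance $w$ of $W_x$. Each point of $M^{-1}\Lambda_c\setminus\Lambda_c$ belongs to $\Lambda$ with probability
$$\frac{M-1}{M^n-1}\le M^{1-n}.$$
The covering radius of $M^{-1}\Lambda_c$ is $\delta=\sqrt{nP}/M\le1/(2n)$. Comparing the volumes of its Voronoi cells with that of a ball of radius $w+\delta$, the expected number of competitors is at most
$$\eta M\Big(\frac{w+\delta}{\sqrt{nP}}\Big)^n\le2\eta M\Big(\frac{\max\{w,1\}}{\sqrt{nP}}\Big)^n.$$
Truncating at one and averaging gives (10). Some choice of $(g,T)$ attains this average.
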